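\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\textbf{A short proof of feedback stabilization for a spatial Sterile Insect Technique model with Allee effect}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} Agbo Bidi, Almeida and Coron proved that a backstepping feedback law drives a reaction-diffusion model of the sterile insect technique to extinction, exponentially in $L^1$, when wild and sterile males diffuse at the same rate. We give a short proof of their theorem, for the same feedback law. It uses a piecewise linear Lyapunov functional which penalizes only a deficit of sterile males. This functional can be estimated directly along weak solutions, so that no approximation, compactness or uniqueness argument is needed. The decay estimate is obtained for every weak solution with $L^1$ data, which answers a question of these authors, and for a larger range of the control parameter.

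\section{Introduction}

In the Sterile Insect Technique (SIT), sterilized males are released so that they compete with wild males for mates. When they are numerous enough, a female leaves on average fewer than one daughter and the population declines. A feedback law sets the release rate according to the current population, with the aim of reaching extinction while letting the releases tend to zero.

For ODE models, stabilizing feedback laws have been built by backstepping \cite{ABAC-ode,AB-observer,CR} and by comparison arguments \cite{BCDV,Bliman,AB-linear}. For spatial models, see for instance \cite{LN} for a release strategy against an invading front and \cite{EFRV} for a recent well-posedness and numerical study. Agbo Bidi, Almeida and Coron \cite{ABAC} extended the backstepping approach to a reaction-diffusion model with Allee effect on a bounded domain. Their main result, \cite[Theorem 4.2]{ABAC}, is the global exponential stability in $L^1$ of the closed-loop system.

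Let $M$ and $M_s$ be the densities of wild and sterile males, and let $\theta$ be the target value of $M_s/M$. The proof in \cite{ABAC}, which is the only one we know of, uses the penalty $(\theta M-M_s)^2/(\theta M+M_s)$. This penalty is differentiated along regular trajectories, and its Hessian is computed to find the sign of the diffusion terms. General trajectories are then reached by approximating the initial data, a step which relies on a compactness argument and on the uniqueness of the weak solution.

In the present paper we use instead the penalty
\[
(\theta M-M_s)^+,\qquad\text{where } z^+:=\max\{z,0\}.
\]
An excess of sterile males does no harm. Where there is a deficit, more eggs are laid than at the target ratio, but the feedback removes the deficit at a rate which is at least a fixed multiple of this surplus of eggs. A suitably weighted sum of the eggs and of the deficit therefore does not see the surplus. Since $\theta M-M_s$ solves a scalar heat equation, the diffusion can only decrease the integral of its positive part. What is left is a linear balance between the total populations.

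Several ingredients come from earlier work. The model and the feedback law are those of \cite{ABAC}. Linear Lyapunov functions for the wild population, and the comparison of the birth term with its value at $M_s=\theta M$, are used in \cite{ABAC-ode,ABAC}. The closest idea to our penalty is due to Bliman \cite[Theorem 3]{Bliman}, who, for an ODE model and other feedback laws, shows that $(\theta-M_s/M)^+$ decays. Agbo Bidi \cite{AB-linear} shows that $M_s\geq\theta M$ after a finite time for some linear laws, also for an ODE model. Here the deficit is not shown to decay on its own: it is balanced against the eggs. Finally, the estimate on the positive part is a form of Kato's inequality \cite{Kato}, and deriving it from the positivity of the semigroup is classical (see \cite{Simon}). We include its proof.

The paper is organized as follows. In Section~\ref{sec-ode} we recall the ODE model and the feedback law, and prove three pointwise inequalities. In Section~\ref{sec-pde} we recall the reaction-diffusion model, then state and prove the stabilization theorem. Section~\ref{sec-conclusion} contains some perspectives, and Appendix~\ref{app-kato} the proof of Kato's inequality.

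\section{ODE model and feedback law}\label{sec-ode}

The state is $y=(E,F,M,M_s)^T\in[0,+\infty)^4$. Its components are the densities of the aquatic phase (called eggs), of females, of wild males and of sterile males, and their death rates are $\delta_E,\delta_F,\delta_M,\delta_s>0$. The other parameters are the oviposition rate $\beta_E>0$, the hatching rate $\nu_E>0$, the proportion $\nu\in(0,1)$ of females at emergence, the carrying capacity $K>0$, the mating competitiveness $\gamma>0$ of sterile males, and the search efficiency $\eta>0$. We set
\begin{equation}\label{defB}
\kappa:=\frac1\eta,\qquad p:=\nu_E+\delta_E,\qquad R:=\frac{\beta_E\nu\nu_E}{\delta_Fp},\qquad B(y):=\frac{\beta_EFM}{\kappa+M+\gamma M_s}.
\end{equation}
With a release rate $u\geq0$, the dynamics without diffusion are
\begin{equation}\label{ode}
\begin{aligned}
\dot E&=B(y)\Big(1-\frac EK\Big)-pE, &\qquad \dot F&=\nu\nu_EE-\delta_FF,\\
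\dot M&=(1-\nu)\nu_EE-\delta_MM, & \dot M_s&=u-\delta_sM_s.
\end{aligned}
\end{equation}
Let $\theta\geq0$ and $\alpha>0$. As in \cite[Section 4.2]{ABAC}, we assume throughout that
\begin{equation}\label{standing}
\mathcal R(\theta):=\frac{R}{1+\gamma\theta}<1\qquad\text{and}\qquad\delta_s\geq\delta_M.
\end{equation}
Let us define
\begin{equation}\label{defG}
\psi:=\frac{\gamma\beta_E(1+R)}{1-\mathcal R(\theta)},\qquad
G(y):=\frac{FM}{(\kappa+M+\gamma M_s)(\kappa+M+\gamma\theta M)}.
\end{equation}
With this notation, the feedback law of \cite{ABAC} is
\begin{equation}\label{feedback}
u(y):=\frac\psi\alpha\,G(y)\,\frac{(\theta M+M_s)^2}{3\theta M+M_s}+(\delta_s-\delta_M)\,\frac{\theta M(\theta M+3M_s)}{3\theta M+M_s},
\end{equation}
the two fractions with denominator $3\theta M+M_s$ being $0$ when $\theta M=M_s=0$. Finally, let
\begin{equation}\label{defw}
w:=\theta M-M_s,\qquad q:=\theta(1-\nu)\nu_E.
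\end{equation}
The next lemma contains all that we need to know about the feedback law. The point is that the same product $Gw$ appears in \ref{it-birth} and in \ref{it-lower}.

\begin{lemma}\label{lem-pointwise}
On $[0,+\infty)^4$, the following properties hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it-upper} The function $u$ is continuous and $0\leq u\leq C_u(F+M)$ for some $C_u>0$.
\item\label{it-birth} One has $\displaystyle B\leq\frac{\beta_EF}{1+\gamma\theta}+\gamma\beta_E\,Gw^+$.
\item\label{it-lower} If $w\geq0$, then $\displaystyle u\geq\frac{\psi}{3\alpha}\,Gw+(\delta_s-\delta_M)M_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two fractions in \eqref{feedback} are at most $\theta M+M_s$ and $3\theta M$ respectively. Together with
\[
G\cdot(\theta M+M_s)\leq F\,\frac{\theta M+M_s}{\kappa+M+\gamma M_s}\leq\Big(\theta+\frac1\gamma\Big)F,
\]
this gives \ref{it-upper}. Property \ref{it-birth} follows from the identity
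\[
B=\frac{\beta_EFM}{\kappa+(1+\gamma\theta)M}+\gamma\beta_E\,Gw.
\]
For \ref{it-lower}, the first fraction is at least $(\theta M+M_s)/3\geq w/3$. The second one is at least $M_s$ when $w\geq 0$, since $\theta M(\theta M+3M_s)-M_s(3\theta M+M_s)=(\theta M)^2-M_s^2\geq0$.
\end{proof}

\section{Reaction-diffusion SIT model}\label{sec-pde}

Let $\Omega$ be a non-empty smooth bounded open subset of $\RR^N$, with outward unit normal $n$ (in \cite{ABAC}, $N=2$). Let $K\in C^0(\bar\Omega;(0,+\infty))$ and $d_1,d_2,d_3\geq0$. The closed-loop system is
\begin{equation}\label{closed}
\left\{
\begin{aligned}
&\partial_tE=B(y)\Big(1-\frac{E}{K(x)}\Big)-pE, && t\geq0,\ x\in\Omega,\\
&\partial_tF-d_1\Delta F=\nu\nu_EE-\delta_FF, && t\geq0,\ x\in\Omega,\\
&\partial_tM-d_2\Delta M=(1-\nu)\nu_EE-\delta_MM, && t\geq0,\ x\in\Omega,\\
&\partial_tM_s-d_3\Delta M_s=u(y)-\delta_sM_s, && t\geq0,\ x\in\Omega,\\
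&\partial_nF=\partial_nM=\partial_nM_s=0, && t\geq0,\ x\in\partial\Omega,
\end{aligned}
\right.
\end{equation}
with $u$ given by \eqref{feedback}. We write
\[
\norm{y}:=\norm{E}_{L^1(\Omega)}+\norm{F}_{L^1(\Omega)}+\norm{M}_{L^1(\Omega)}+\norm{M_s}_{L^1(\Omega)}.
\]

\subsection{Weak solutions of the closed-loop system}

We use the same notion of solution as \cite[Definition 4.1]{ABAC}. Let $Q_t:=(0,t)\times\Omega$. A function $v$ is a weak solution of
\begin{equation}\label{heat}
\partial_tv-d\Delta v=f\ \text{ in }\Omega,\qquad\partial_nv=0\ \text{ on }\partial\Omega,
\end{equation}
if, for every $t>0$, one has $v\in C^0([0,t];L^1(\Omega))\cap L^1((0,t);W^{1,1}(\Omega))$, $f\in L^1(Q_t)$ and, for every $\varphi\in C^1([0,t]\times\bar\Omega)$,
\begin{equation}\label{weak}
\int_\Omega v(t)\varphi(t)-\int_\Omega v(0)\varphi(0)+\int_{Q_t}\big(d\,\nabla v\cdot\nabla\varphi-v\,\partial_t\varphi\big)=\int_{Q_t}f\varphi.
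\end{equation}

\begin{definition}\label{def-weak}
A weak solution of \eqref{closed} is a map $y\in C^0([0,+\infty);L^1(\Omega)^4)$ with non-negative components such that $F$, $M$ and $M_s$ are weak solutions of their equations in the above sense and such that, for almost every $x\in\Omega$, $E(\cdot,x)$ is a locally absolutely continuous solution of the first equation.
\end{definition}

For a real function $g$, let
\[
D^+g(t):=\limsup_{h\to0^+}\frac{g(t+h)-g(t)}{h}.
\]
Recall that $D^+$ is subadditive, and that a continuous function with $D^+g\leq0$ everywhere is non-increasing. The following form of Kato's inequality is proved in Appendix~\ref{app-kato}.

\begin{lemma}\label{lem-kato}
Let $d\geq0$, let $f\in C^0([0,+\infty);L^1(\Omega))$, and let $v$ be a weak solution of \eqref{heat}. Then, at every time $t\geq0$,
\begin{equation}\label{kato}
D^+\int_\Omega v^+\leq\int_{\{v>0\}}f+\int_{\{v=0\}}f^+.
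\end{equation}
\end{lemma}

\subsection{Global exponential stability}

\begin{theorem}\label{th-main}
Assume that $d_2=d_3$, that \eqref{standing} holds, and that
\begin{equation}\label{cond-alpha}
R<1\qquad\text{or}\qquad3\alpha\theta(1-\nu)\nu_E<(1+R)(\nu_E+\delta_E).
\end{equation}
Then there exist $C>0$ and $\mu>0$ such that every weak solution of \eqref{closed} satisfies
\begin{equation}\label{decay}
\norm{y(t)}\leq Ce^{-\mu t}\norm{y(0)}\qquad\forall t\geq0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem-compare}
Theorem~\ref{th-main} contains \cite[Theorem 4.2]{ABAC}. Indeed, the condition on $\alpha$ in that theorem is
\begin{equation}\label{cond-old}
3\alpha\theta(1-\nu)\nu_E<2(\nu\nu_E+\delta_E),
\end{equation}
which implies \eqref{cond-alpha} because $2(\nu\nu_E+\delta_E)<(1+R)(\nu_E+\delta_E)$ when $R\geq1$. That theorem also requires $E(0)\in L^\infty(\Omega)$ and $F(0)\in L^r(\Omega)$ for some $r>1$, and \cite[Remark 4.2]{ABAC} asks whether \eqref{decay} holds for every weak solution without this requirement. The answer is thus positive. The existence and uniqueness of weak solutions are the subject of a separate result, \cite[Theorem 4.1]{ABAC}, which is not used here.
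\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $y$ be a weak solution. The functions $B$ and $u$ are continuous and bounded by a multiple of $F+M$. Hence, by dominated convergence, $B(y)$ and $u(y)$ belong to $C^0([0,+\infty);L^1(\Omega))$. For almost every $x$ one has $\partial_tE\leq B-pE$, and integrating over $(t,t+h)\times\Omega$ gives
\begin{equation}\label{massE}
D^+\int_\Omega E\leq\int_\Omega(B-pE).
\end{equation}

\medskip
\noindent\textbf{$\bullet$ Eggs and deficit of sterile males.}
We claim that there exist $\rho>0$ and $\lambda\geq0$, independent of $y$, such that $\sigma:=(1-\rho R)p-\lambda q>0$ and
\begin{equation}\label{key}
D^+\int_\Omega(E+\lambda w^+)\leq\int_\Omega\big(\rho\beta_EF-(p-\lambda q)E\big).
\end{equation}
If $R<1$, this follows from \eqref{massE} and $B\leq\beta_EF$, with $\rho=1$ and $\lambda=0$. Assume now that $R\geq1$. Since $d_2=d_3$, the function $w=\theta M-M_s$ is a weak solution of \eqref{heat} with $d=d_2$ and
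\[
f=qE-\delta_Mw+(\delta_s-\delta_M)M_s-u(y).
\]
By Lemma~\ref{lem-pointwise}\,\ref{it-lower}, $f\leq qE-\frac{\psi}{3\alpha}Gw$ on $\{w\geq0\}$. As $qE\geq0$ everywhere, Lemma~\ref{lem-kato} gives
\begin{equation}\label{massw}
D^+\int_\Omega w^+\leq\int_\Omega\Big(qE-\frac{\psi}{3\alpha}\,Gw^+\Big),
\end{equation}
where $Gw^+\leq\theta F$ is integrable. We take
\[
\rho:=\frac1{1+\gamma\theta},\qquad\lambda:=\frac{3\alpha\gamma\beta_E}{\psi}=\frac{3\alpha(1-\mathcal R(\theta))}{1+R}.
\]
We bound $B$ in \eqref{massE} by Lemma~\ref{lem-pointwise}\,\ref{it-birth} and add $\lambda$ times \eqref{massw}. The terms in $Gw^+$ cancel, and we get \eqref{key}. Moreover, by \eqref{standing} and \eqref{cond-alpha},
\[
\sigma=(1-\mathcal R(\theta))\Big(p-\frac{3\alpha q}{1+R}\Big)>0.
\]

\medskip
\noindent\textbf{$\bullet$ Lyapunov functional.}
For $\varepsilon>0$, let
\begin{equation}\label{defU}
U:=\int_\Omega\Big(E+\lambda w^++\frac{\rho\beta_E}{\delta_F}F+\varepsilon(F+M)+\varepsilon^2M_s\Big).
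\end{equation}
This is a continuous function of $t$. Since $0\leq w^+\leq\theta M$, there exist constants $a,A>0$ such that
\begin{equation}\label{equiv}
a\norm{y}\leq U\leq A\norm{y}.
\end{equation}
Taking $\varphi\equiv1$ in \eqref{weak}, we see that the time derivatives of $\int_\Omega F$, $\int_\Omega M$ and $\int_\Omega M_s$ are the integrals of the corresponding right-hand sides in \eqref{closed}. With \eqref{key}, the relation $\beta_E\nu\nu_E/\delta_F=Rp$ and Lemma~\ref{lem-pointwise}\,\ref{it-upper}, this gives
\[
D^+U\leq-\int_\Omega\Big((\sigma-\varepsilon\nu_E)E+\varepsilon(\delta_F-\varepsilon C_u)F+\varepsilon(\delta_M-\varepsilon C_u)M+\varepsilon^2\delta_sM_s\Big).
\]
We fix $\varepsilon$ small enough for the four coefficients to be positive, and call $c$ the smallest of them. Then $D^+U\leq-c\norm{y}\leq-\mu U$ with $\mu:=c/A$, so that $e^{\mu t}U(t)$ is non-increasing. By \eqref{equiv}, this proves \eqref{decay} with $C:=A/a$.
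\end{proof}

\begin{remark}
The constants $C$ and $\mu$ do not depend on $\Omega$, $K$, $\eta$ or the diffusion coefficients. For the parameters of \cite[Table 1]{ABAC}, with $\gamma=1$ and $\theta=75$, one has $R=61.25$. The upper bound on $\alpha$ is then about $0.019$ in \eqref{cond-old} and about $0.87$ in \eqref{cond-alpha}.
\end{remark}

\section{Conclusion and perspectives}\label{sec-conclusion}

The stabilization theorem of \cite{ABAC} follows from three pointwise inequalities, Kato's inequality and the balance of the total populations. The exact form \eqref{feedback} of the feedback plays no role beyond Lemma~\ref{lem-pointwise}. Hence Theorem~\ref{th-main} holds for every feedback law having properties \ref{it-upper} and \ref{it-lower}.

The assumption $d_2=d_3$ is used once, to write a scalar heat equation for $\theta M-M_s$. The case $d_2\neq d_3$ and the case of releases confined to a subdomain, both explored numerically in \cite{ABAC}, are not covered by our argument.

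\appendix
\section{\texorpdfstring{Proof of Lemma~\ref{lem-kato}}{Proof of Kato's inequality}}\label{app-kato}

Let $(P_t)_{t\geq0}$ be the semigroup generated by $d\Delta$ with the Neumann boundary condition ($P_t$ is the identity if $d=0$). We use the following textbook facts (see \cite[Chapter 1]{Davies} and \cite[Chapters 7 and 9]{Brezis}). It is a strongly continuous semigroup of contractions of $L^1(\Omega)$ which preserves positivity and integrals. Moreover, for $\chi\in C_c^\infty(\Omega)$, the function $P_t\chi$ is a solution of the homogeneous Neumann problem which is smooth on $[0,+\infty)\times\bar\Omega$, and $\int_\Omega\chi\,P_tz=\int_\Omega z\,P_t\chi$ for every $z\in L^1(\Omega)$.

Let us take $\varphi(s)=P_{t-s}\chi$ in \eqref{weak}. By Green's formula, the integral over $Q_t$ on the left-hand side vanishes. Since $\chi$ is arbitrary, we get Duhamel's formula
\[
v(t)=P_tv(0)+\int_0^tP_{t-s}f(s)\,ds.
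\]
Hence, by the continuity of $f$ and the strong continuity of the semigroup, one has in $L^1(\Omega)$, as $h\to0^+$,
\[
v(t+h)=P_hv(t)+\int_0^hP_{h-s}f(t+s)\,ds=P_h\big(v(t)+hf(t)\big)+o(h).
\]
For $z\in L^1(\Omega)$, positivity gives $(P_hz)^+\leq P_h(z^+)$, and so $\int_\Omega(P_hz)^+\leq\int_\Omega z^+$. Therefore
\[
\frac1h\int_\Omega\big(v(t+h)^+-v(t)^+\big)\leq\int_\Omega\frac{(v(t)+hf(t))^+-v(t)^+}{h}+o(1).
\]
The last integrand is bounded in absolute value by $|f(t)|$. It tends to $f(t)$ where $v(t)>0$, to $f(t)^+$ where $v(t)=0$, and to $0$ where $v(t)<0$. Inequality \eqref{kato} follows by dominated convergence. \hfill\qedsymbol

\end{document}
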